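# Short proofs of Hsu's theorems on maximin shares and fair orientations

Claude

*Autonomous unpublished manuscript*

## 1. Results and prior work

Kevin Hsu's dissertation *Fair Division of Indivisible Items* [H] has three independent parts. I take its first headline result, on maximin shares, as the main theorem and prove it in Section 2. Since the other parts have comparable standing, Sections 3–5 give simpler proofs of their principal theorems too.

### The main theorem

There are $n$ agents and a set $M$ of $m$ items. Agent $i$ has an additive utility $u_i$, and item values may have either sign. Partitions may contain empty bundles. The *maximin share* of agent $i$ is

$$\mu_i=\max_{(B_1,\dots,B_n)\text{ a partition of }M}\ \min_k u_i(B_k).$$

**Theorem 1** ([H, Theorem 3.3]). *Suppose that $m\le n+5$ and that at least one of the following holds:*

- *(a) $n\le 3$;*
- *(b) $\mu_i\ge0$ for some agent $i$;*
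- *(c) every agent values every item at most $0$.*

*Then there is a partition $(A_1,\dots,A_n)$ of $M$ with $u_i(A_i)\ge\mu_i$ for all $i$.*

For goods, existence was proved for $m\le n+3$ by Bouveret and Lemaître [BL], for $m\le n+4$ by Kurokawa, Procaccia and Wang [KPW], and for $m\le n+5$ by Feige, Sapir and Tauber [FST]. The last paper also gives a counterexample with three agents and nine goods.

The simplest proof of Theorem 1 that I know is Hsu's, which passes through fourteen numbered results. I could not search the recent literature, and attributions beyond [H] are from memory.

### What is new

**A direct three-agent argument.** This case is the core of the theorem. Hsu analyses an auxiliary graph, splits into cases by bundle sizes, and adds a ninth item. He then applies a nine-item proposition of [FST], which has three further cases and needs a common ranking of the items. Here a single count determines the structure of a counterexample, and one of two explicit allocations refutes it. No common ranking, ninth item or nine-item proposition is needed.

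**One induction for both signs.** I keep the agents' targets fixed and use the sign assumptions only to exclude empty bundles. This replaces the two inductions in [H], the separate reduction for chores, and the tracking of how maximin shares change.

Several ideas are borrowed, and are proved here where used:

- Sorting is from [BL].
- Merging bundles, removing a singleton and copying an agent all appear in [H].
- The matching step is Kuhn's lone-divider idea [K], applied to small bundles as in [Hu] and [H].
- Intersecting the agents' partitions comes from [FST] and [H]. My final exchange adapts one in [FST].

The other theorems simplify as follows.

| Result in [H] | Proof in [H] | Proof here |
|---|---|---|
| Theorem 3.6: EFX₀ orientations of goods exist | Five lemmas, a Nash-welfare algorithm and a two-agent EFX algorithm | One elementary three-step construction |
| Theorem 3.4: NP-completeness | Four circuit gadgets and a subgadget | One clause gadget |
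| Theorems 3.7–3.8: orienting chores | Three nested reductions and quadratic time for EFX₀; a separate algorithm for EF1 | One 2SAT encoding, linear time for both |

I have nothing to add to the two short reductions from Partition in [H, Theorems 3.9–3.10].

## 2. Proof of the main theorem

The only external result used is Hall's theorem: in a finite bipartite graph, one side can be matched into the other if each subset $F$ of that side has at least $|F|$ neighbours.

Give each agent $i$ a real *target* $t_i$. She *accepts* a bundle $S$ if $u_i(S)\ge t_i$, and *rejects* it otherwise. A *problem* is an instance with targets in which each agent $i$ has a *witness* $P_i$: a partition of $M$ into $n$ bundles that she accepts. A *solution* is an allocation of all items in which each agent accepts her own bundle. Taking $t_i=\mu_i$ gives a problem.

Two facts hold regardless of signs.

**Averaging.** Each agent $i$ accepts some bundle of any partition of $M$ into $n$ bundles, because $u_i(M)\ge nt_i$.

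**Merging.** If $i$ accepts disjoint bundles $A,B$ and rejects $S\subseteq A\cup B$, then she accepts $(A\cup B)\setminus S$. Indeed, its value is at least $2t_i-u_i(S)>t_i$.

### Three agents

**Lemma A.** *Every problem with $n\le3$ and $m\le8$ has a solution.*

*Proof.* The case $n=1$ is trivial. If $n=2$, agent 2 takes a bundle of $P_1$ that she accepts, and agent 1 takes the other. Let $n=3$ and suppose there is no solution.

By averaging, the two agents other than $i$ each accept a bundle of $P_i$. If they could take different accepted bundles, $i$ would take the third. So they both accept one bundle $G_i$ of $P_i$, and both reject the other two. Call those two bundles *private*.

*A private bundle $S$ of $P_i$ meets every bundle $C$ of $P_j$, for $j\ne i$.* Otherwise $S$ lies in the union of the other two bundles of $P_j$. By merging, $j$ then accepts $D=M\setminus(S\cup C)$ as well as $C$. The third agent rejects $S$, so by averaging she accepts $C$ or $D$. She takes that bundle, $j$ takes the other, and $i$ takes $S$. This is a solution, a contradiction.

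The nine intersections of a bundle of $P_i$ with a bundle of $P_j$ partition $M$. We have just shown that the eight other than $G_i\cap G_j$ are nonempty. Since $m\le8$, these eight are singletons and $G_i\cap G_j=\emptyset$. Hence $m=8$, private bundles have three items, and $G_1,G_2,G_3$ are disjoint pairs.

Let $x,y$ be the two items outside $G_1\cup G_2\cup G_3$. Two of the three agents rank them in the same weak order, so after renaming,

$$u_1(x)\le u_1(y)\qquad\text{and}\qquad u_2(x)\le u_2(y).$$

Let $X_i$ be the bundle of $P_i$ containing $x$. It is private, so it consists of $x$ and one item from each $G_j$ with $j\ne i$. Also $X_i\cap X_j=\{x\}$ for $i\neq j$. Thus the three pairs $X_i-x$ partition $M\setminus\{x,y\}$. Now allocate

$$
\begin{aligned}
&(G_1+x+y,\ \ G_2,\ \ G_3)&&\text{if }u_1(x)\ge0,\\
&(X_1-x,\ \ X_2-x+y,\ \ X_3)&&\text{if }u_1(x)<0.
\end{aligned}
$$

Each agent gets at least the value of a bundle in her own witness. This is a solution, a contradiction. ∎

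### The induction

**Lemma B.** *A problem with $m\le n+5$ has a solution if each agent either has a positive target or values every item at most $0$.*

*Proof.* We use induction on $n$, never changing the targets. By Lemma A we may assume $n\ge4$. Adding items of value zero, we may assume $m=n+5$.

We may also assume that the items are $1,\dots,m$ and that $u_i(1)\ge\dots\ge u_i(m)$ for all $i$. To see this, sort each agent's values separately and relabel her witness accordingly. Given a solution of the sorted problem, let the owners of items $1,\dots,m$, in that order, each pick a favourite remaining original item. The $k$th pick is worth at least the picker's $k$th largest value, so this solves the original problem.

Finally, we may assume that no witness has an empty bundle. This is automatic for an agent with a positive target. Any other agent accepts all subsets of a bundle she accepts. Since $m\ge n$, she can fill each empty bundle with an item from a bundle of size at least two.

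*Case 1: every witness $P_j$ has a singleton bundle $\{k_j\}$.* Choose $i$ with $k_i$ largest, and give item $k_i$ to agent $i$. Every other agent $j$ deletes the bundle $\{k_j\}$ from her witness and, if $k_j\ne k_i$, puts the weakly better item $k_j$ in the place of $k_i$. This gives witnesses for the remaining $n-1$ agents and $m-1$ items, so induction applies.

*Case 2: some witness, say $P_1$, has no singleton.* All its bundles have at least two items, and $m=n+5\le2n+1$. So we can fix $n-1$ of its bundles that are pairs. For a family $F$ of these pairs, let $N(F)$ be the set of agents other than 1 who accept some member of $F$.

If $|N(F)|\ge|F|$ for all $F$, Hall's theorem matches the pairs to agents $2,\dots,n$, and agent 1 takes the last bundle.

Otherwise take a minimal $F$ with $|N(F)|<|F|$. Give one member of $F$ to agent 1. By minimality and Hall's theorem, the other $|F|-1$ members can be given to distinct agents of $N(F)$ who accept them. This exhausts $N(F)$, so the remaining $n-|F|\ge1$ agents reject every pair in $F$.

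Remove the pairs in $F$ one at a time. Each lies within two bundles of a remaining agent's current witness, so merging removes the pair and shortens that witness by one bundle. We obtain a problem with $n-|F|$ agents and $m-2|F|$ items, and induction applies. ∎

### Proof of Theorem 1

Set $t_i=\mu_i$. Lemma A gives (a), and Lemma B gives (c).

For (b), let agent 1 have the largest maximin share. If $\mu_1=0$, give her everything. She gets $u_1(M)\ge n\mu_1=0$, and everyone else accepts the empty bundle.

If $\mu_1>0$, replace every agent $j$ with $\mu_j\le0$ by a copy of agent 1, and apply Lemma B. Then transfer the copies' bundles to agent 1, who values each of them positively. The replaced agents receive the empty bundle, which they accept. ∎

## 3. Existence of EFX₀ orientations of goods

From now on, agents are vertices and items are edges. An *orientation* gives each edge to one of its endpoints, and $A_i$ denotes the bundle of vertex $i$.

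In a *bi-valued symmetric multigraph*, loops are allowed, and each edge is *heavy* (weight $\alpha$) or *light* (weight $\beta$), where $\alpha>\beta\ge0$. Utilities are additive. An edge is worth its weight to its endpoints and zero to all other vertices. An orientation is *EFX₀* if

$$u_i(A_i)\ge u_i(A_j-e)\qquad\text{for all }i\ne j\text{ and }e\in A_j.$$

A *heavy component* is a component of the spanning subgraph of heavy edges. A *non-trivial odd multitree* (NTOM) is obtained from a tree with at least two vertices by replacing each edge with an odd number of parallel copies.

Christodoulou, Fiat, Koutsoupias and Sgouritsa [CFKS] introduced the graphical model and proved that deciding whether an EFX₀ orientation exists is NP-hard. Zeng and Mehta [ZM] showed that simple bipartite graphs always have one.

**Theorem 2** ([H, Theorem 3.6]). *If no heavy component of a bi-valued symmetric multigraph is an NTOM, then an EFX₀ orientation exists and can be found in polynomial time.*

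*Proof.* For $i\ne j$, let $E_{ij}$ be the set of edges joining $i$ and $j$.

*Step 1: split evenly.* Give each loop to its vertex. In each $E_{ij}$, pair off edges of equal weight and give one edge of each pair to each endpoint. At most one heavy edge and one light edge of $E_{ij}$ are left over.

*Step 2: leftover heavy edges.* These form a simple graph $H$. Call a vertex an *anchor* if it is incident with a heavy loop, or with a set $E_{ij}$ containing a positive even number of heavy edges. An anchor received such a heavy edge in Step 1.

Each non-trivial component of $H$ has an anchor or a cycle, since otherwise its vertices would span a heavy component that is an NTOM. Take a spanning tree of the component. Root it at an anchor if there is one. Otherwise give a non-tree edge to one of its endpoints, and root the tree there. Direct the tree away from the root, and direct the remaining edges of $H$ arbitrarily. This ensures:

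> (∗) If an edge $ij$ of $H$ goes to $j$, then $i$ holds a heavy edge outside $E_{ij}$.

*Step 3: leftover light edges.* If such an edge is parallel to an edge of $H$, direct it the opposite way. Call the others *spare*, and direct them arbitrarily. Then repeat the following move while possible:

> If $j$ holds a spare edge $e\in E_{ij}$, and $j$ holds an edge outside $E_{ij}$ but $i$ does not, move $e$ to $i$.

After this move, $i$ cannot receive another spare edge while she holds $e$. So she continues to hold nothing outside $E_{ij}$, and $e$ never moves again. The construction therefore takes polynomial time.

*Verification.* Let $a$ and $b$ be the weights of the parts of $E_{ij}$ held by $i$ and $j$, respectively. Then $u_i(A_j)=b$, so we need only consider $b>a$. There are two possibilities.

- Vertex $j$ holds the leftover heavy edge of $E_{ij}$. Then $b-a\le\alpha$, and (∗) rules out envy.
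- Vertex $j$ holds the spare edge of $E_{ij}$. Then $b-a=\beta$. If $i$ holds an edge outside $E_{ij}$, she does not envy $j$. Otherwise $A_j\subseteq E_{ij}$, since no move is possible. Deleting any edge of $A_j$ then leaves value at most $b-\beta=a$. ∎

## 4. Hardness for goods

**Theorem 3** ([H, Theorem 3.4]). *Fix $q\ge2$ and any rational weights with $\alpha>q\beta>0$. Deciding whether a bi-valued symmetric multigraph of maximum edge multiplicity $q$ has an EFX₀ orientation is NP-complete. This holds even if the multigraph is bipartite and every heavy component is an NTOM.*

The forcing principle (†) below also underlies arguments in [CFKS], [ZM] and [H]. The use of parallel heavy and light edges is from [H].

*Proof.* Membership in NP is clear. We reduce from 3SAT, the NP-complete problem of satisfying a conjunction of three-literal clauses.

We first apply a standard normalization. For a variable with $k$ occurrences, introduce variables $y_s,w_s$ and clauses $(y_s\vee w_s)$ and $(\bar w_s\vee\bar y_{s+1})$, with $s$ taken modulo $k$. The cycle of implications $\bar y_s\Rightarrow w_s\Rightarrow\bar y_{s+1}$ says exactly that all $y_s$ are equal and $w_s=\bar y_s$. Replace the $s$th occurrence by $y_s$ if it is positive, and by $w_s$ if it is negative. Now each clause has two or three literals, all of one sign, and each literal occurs at most twice.

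*Construction.* For each variable $x$, join two vertices $x,\bar x$ by a heavy edge. For each clause, create a *centre* $z$. For each literal $\ell$ of that clause, create:

- a *port* $p$ and a *leaf* $t$;
- heavy edges $zp$ and $pt$;
- a light edge $p\ell$, called a *wire*.

In each clause, call exactly two ports *doubled*, and join each of them to $z$ by an additional light edge.

The graph is bipartite. Put positive and negative literals on opposite sides, put each clause's ports opposite its literals, and put its centre and leaves opposite its ports. Every heavy component is a non-trivial tree, hence an NTOM.

The multiplicity is 2. To make it exactly $q$, add two new vertices joined by one heavy and $q-1$ light edges. Giving the heavy edge to one and the light edges to the other is EFX₀, so we can ignore this component.

*From an EFX₀ orientation to an assignment.* Every vertex meets at most two light edges, and $2\beta<\alpha$. So EFX₀ implies:

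> (†) If $r$ holds no heavy edge and $rs$ is a heavy edge, then $s$ holds that edge and nothing else.

Declare a literal false if it holds its variable's heavy edge. By (†), false literals hold no wires. Suppose all literals of some clause are false, so that all its ports hold their wires.

The heavy edges of this clause form a tree, so some vertex $r$ of the tree holds no heavy edge. By (†), $r$ has no heavy edge to a port. Hence $r$ is itself a port, and $z$ holds only the heavy edge $rz$. A doubled port $p\ne r$ then holds both edges $zp$ and its wire. Even without the wire, this bundle is worth $\alpha+\beta>\alpha$ to $z$, contradicting EFX₀.

*From a satisfying assignment to an orientation.* Give each variable's heavy edge to its false literal. Give each wire to its literal if that literal is true, and to its port otherwise.

In each clause, choose a port $p$ of a true literal, and direct the heavy tree away from the leaf attached to $p$. If $p$ is not doubled, give $z$ both its light edges. If $p$ is doubled, give $z$ the light edge $zp$, and give the other doubled port $p'$ the light edge $zp'$.

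Only true literals and the chosen leaves hold no heavy edge. Each can envy only its neighbour along its heavy edge, and that neighbour holds a single edge.

Every other vertex has value at least $\alpha$, so it can envy only a neighbour holding two edges that join them. Such pairs occur only when the chosen port $p$ is doubled:

- The centre $z$ holds both edges $zp$ and nothing else. Deleting either leaves value at most $\alpha$, which $p$ has.
- The port $p'$ holds both edges $zp'$. But $z$ has value $\alpha+\beta$, so it does not envy $p'$.

Hence the orientation is EFX₀. ∎

## 5. Orienting chores in linear time

Let $G=(V,E)$ have no parallel edges and at most one loop at each vertex. As in [H], utilities need not be additive. We assume only the following:

- Adding an edge to a bundle never increases its utility.
- Edges not incident with $i$ have zero marginal utility to $i$.
- If $u_i(e)=0$ for all $e\in S$, then $u_i(S)=0$.

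An orientation of chores is *EFX₀* if, whenever $i$ envies $j$, we have $u_i(A_i-e)\ge u_i(A_j)$ for every $e\in A_i$. It is *EF1* if this holds for some $e\in A_i$.

Zhou, Wei, Li and Li [ZWLL] conjectured that deciding whether an EFX₀ orientation exists is NP-complete. Hsu and King gave an $O((|V|+|E|)^2)$-time algorithm, and a linear-time algorithm for EF1 [H, Theorems 3.7–3.8].

**Theorem 4.** *For both EFX₀ and EF1, one can find such an orientation, or decide that none exists, in time $O(|V|+|E|)$.*

*Proof.* Call $e$ *costly* for $i$ if $u_i(e)<0$. A vertex holding at most one edge satisfies both fairness conditions.

A vertex $i$ holding at least two edges holds a non-loop edge $ij$. Then $u_i(A_j)=0$, the largest possible value. So EFX₀ holds for $i$ exactly when $u_i(A_i-e)=0$ for every $e\in A_i$, and EF1 holds exactly when this is true for some $e\in A_i$. Therefore:

- EFX₀ means that no vertex holds a costly edge together with another edge.
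- EF1 means that no vertex holds two costly edges.

Use one Boolean variable for the direction of each edge, fixing loops by unit clauses. Each forbidden pair is a two-literal clause. A 2SAT formula can be satisfied, or shown unsatisfiable, in linear time [APT]. This already proves the quadratic bound of [H].

For linear time, use the standard prefix encoding [S]. At vertex $i$, list the incident edges $e_1,\dots,e_d$ with the costly ones last. For EF1, list only the costly ones. Let $x_k$ be the literal saying that $i$ holds $e_k$. Introduce fresh variables $y_0,\dots,y_d$ and, for $1\le k\le d$, the clauses

$$x_k\Rightarrow y_k,\qquad y_{k-1}\Rightarrow y_k,\qquad\text{and, if $e_k$ is costly,}\quad y_{k-1}\Rightarrow\neg x_k.$$

These forbid holding a costly edge together with an earlier listed edge, which is the required condition. Conversely, if that condition holds, setting $y_k=x_1\vee\dots\vee x_k$, with $y_0$ false, satisfies them. The whole formula has size $O(|V|+|E|)$. ∎
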